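\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\hh}{\mathsf h}
\def\RR{\mathbb R}\def\CC{\mathbb C}\def\NN{\mathbb N}
\def\DD{\mathbb D}\def\TT{\mathbb T}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\psh}{psh}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On zero sets of holomorphic functions of several variables.\\
Converse theorems and the M\"untz--Sz\'asz problem}
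\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Lambda\subset\CC^d$ be an arbitrary set of exponents whose coordinates have positive real parts. We prove that, for every $p\in[1,\infty)$ with at most one exception, the monomials $x^\lambda$, $\lambda\in\Lambda$, are incomplete in $L^p([0,1]^d)$ if and only if the Blaschke sums of $\Lambda$ along polynomial discs in a product of half-planes are bounded. This follows from a converse of Jensen's inequality that holds for zero sets of any codimension. For sets $\Lambda\subset\NN^2$ lying in a region $k\leq n^\gamma$, $\gamma<1$, we obtain an explicit necessary and sufficient condition, with no exceptional $p$ and valid also for the uniform norm. It involves only the harmonic sums of the rows of $\Lambda$, and its natural scale is the tower of iterated exponentials. For instance, the system $x^ny^{[\ln n]}$ is complete on the square, while the system $x^ny^{[\ln n\cdot\ln\ln\ln n]}$ is not.
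\end{abstract}

\section{Introduction}

B.~N.~Khabibullin and F.~B.~Khabibullin \cite{KK} showed that, in a plane domain, uniform inequalities of Jensen type for a sequence are almost sufficient for the existence of a holomorphic function that vanishes on it and has a prescribed majorant. Their last theorem uses polynomial discs as test objects, and they point to several variables as its natural setting. Divisors in pseudoconvex domains were treated by duality in \cite{KRK}. Completeness problems in several variables lead to \emph{discrete} sets, which are not divisors. We prove a converse theorem for arbitrary sets and apply it to the M\"untz--Sz\'asz problem: which sets of monomials are complete on the cube?

In one variable the answer is the condition $\sum1/\lambda=\infty$ and its complex form \cite{Mu}, \cite{Sz}. In several variables, sufficient conditions of density type are due to Korevaar and Hellerstein \cite{KH} and to Berndtsson \cite{Be}. Other approaches are found in Bloom \cite{Bl} and Kro\'o \cite{Kr}. Hellerstein \cite{He} discovered that completeness in $L^p$ may depend on $p$ even for real exponents tending to infinity.

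Theorem \ref{th2} determines the critical value of $p$ for every set of exponents. Theorem \ref{th3}, whose proof takes up most of the paper, solves the problem explicitly for all sets in $\NN^2$ that stay away from the diagonal in the logarithmic scale. We know of no earlier criterion of either kind.

\subsection{Notation, definitions, conventions}

Throughout, $\NN=\{1,2,\dots\}$, $\DD$ is the unit disc, $m$ is normalized arc length on $\TT=\partial\DD$, and $\CC_+=\{z\in\CC\colon\Re z>0\}$. For $a\geq0$ put
\[
\Pi_a:=\{z\in\CC^d\colon \Re z_j>-a,\ j=1,\dots,d\}.
\]
For a domain $D\subset\CC^d$, the classes $\Hol_*(D)$ and $\psh_*(D)$ consist of the holomorphic functions $f\not\equiv0$ and of the plurisubharmonic functions $u\not\equiv-\infty$. We write $f(Z)=0$ if $f$ vanishes on the set $Z$. A function $u$ \emph{has poles on} $Z$ if $u(z)\leq\ln|z-\lambda|+O(1)$ near each $\lambda\in Z$. The mean of a function $M$ over the ball with centre $z$ and radius $r$ is $M^{*r}(z)$.

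Let $I=[0,1]$ and $x^\lambda=x_1^{\lambda_1}\cdots x_d^{\lambda_d}$. The space $C_0(I^d)$ consists of the continuous functions on $I^d$ that vanish where $x_1\cdots x_d=0$. A set $\Lambda\subset\Pi_0$ is \emph{complete} in a space if the monomials $x^\lambda$, $\lambda\in\Lambda$, span a dense subspace of it. Completeness in $C_0(I^d)$ implies completeness in $L^p(I^d)$ for $1\leq p<\infty$, and the latter implies completeness in $L^1(I^d)$.

The \emph{harmonic sum} of a set $X\subset\NN$ is $\hh(X):=\sum_{k\in X}1/k$. If it is finite, then
\[
B_X(z):=\prod_{k\in X}\frac{k-z}{k+z}
\]
is a Blaschke product in $\CC_+$, and
\begin{equation}\label{Bx}
|B_X(x)|\leq e^{-2x\hh(X)}\quad\text{for }0<x<\min X.
\end{equation}

\subsection{Main results}

\begin{definition}
A \emph{polynomial disc in $D$ with centre $z_0$} is a polynomial map $g\colon\CC\to\CC^d$ with $g(\overline\DD)\subset D$ and $g(0)=z_0$. The \emph{Blaschke sum} of a set $Z\subset D$ along $g$ is
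\[
N(g,Z):=\sum_{\zeta\in\DD,\ g(\zeta)\in Z}\ln\frac1{|\zeta|},
\]
where each point $\zeta$ is counted once. The set $Z$ satisfies the \emph{Blaschke condition in $D$} if, for some $z_0\in D$, these sums are bounded over all polynomial discs in $D$ with centre $z_0$.
\end{definition}

\begin{theorem}[converse theorem for arbitrary sets]\label{th1}
Let $D\subset\CC^d$ be a pseudoconvex domain, $M\colon D\to\RR$ a continuous function, and $Z\subset D$ any set. Of the following statements, {\bf h1} implies {\bf h2}, and {\bf h2} is equivalent to {\bf h3}.
\begin{enumerate}
\item[{\bf h1.}] There is $f\in\Hol_*(D)$ with $f(Z)=0$ and $|f|\leq\exp M$.
\item[{\bf h2.}] There are $z_0\in D$ and $C\in\RR$ such that
\begin{equation}\label{J}
N(g,Z)\leq\int_\TT M\circ g\dd m+C
\end{equation}
for all polynomial discs $g$ in $D$ with centre $z_0$.
\item[{\bf h3.}] There is $u\in\psh_*(D)$ with poles on $Z$ and $u\leq M$.
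\end{enumerate}
Conversely, {\bf h2} implies that there is $f\in\Hol_*(D)$ with $f(Z)=0$ and
\begin{equation}\label{up}
\ln|f(z)|\leq d\,M^{*r}(z)+d\ln\frac1r+3d\ln(1+|z|)
\end{equation}
for all $z\in D$ and $0<r<\min\{1,\dist(z,\partial D)\}$. The factor $d$ in front of $M^{*r}$ cannot be decreased.
\end{theorem}

For $M=0$ the factor $d$ does no harm, and this gives the next result. By {\bf h3}, if $\Lambda\subset\Pi_0$ satisfies the Blaschke condition in $\Pi_a$, then it does so in $\Pi_b$ for $0\leq b<a$. Let $a(\Lambda)\in[0,\infty]$ be the supremum of all such $a$, with $\sup\varnothing:=0$.

\begin{theorem}[M\"untz--Sz\'asz theorem in $d$ variables]\label{th2}
Let $\Lambda\subset\Pi_0$ be any set, $1\leq p<\infty$, and $1/p\neq a(\Lambda)$. Then $\Lambda$ is complete in $L^p(I^d)$ if and only if it does not satisfy the Blaschke condition in $\Pi_{1/p}$, that is, if and only if $1/p>a(\Lambda)$.
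\end{theorem}

For $d=1$, Schwarz's lemma and Littlewood's subordination reduce the Blaschke condition to the usual one, and we recover Sz\'asz's series. We now turn to two variables, where the discs can be eliminated for a large class of sets.

\begin{definition}
The \emph{rows} of $\Lambda\subset\NN^2$ are the sets $\Lambda_k:=\{n\colon(n,k)\in\Lambda\}$. For $1\leq R<R'$ put
\begin{align*}
m_k(R,R')&:=\hh\bigl(\Lambda_k\cap(R,R']\bigr),\\
\mu(R,R')&:=\sup\bigl\{t\geq0\colon\ \hh\{k\in\NN\colon m_k(R,R')\geq t\}\geq R\bigr\}.
\end{align*}
\end{definition}

Thus $\mu(R,R')$ is the largest M\"untz sum that is reached between $R$ and $R'$ by every row in a family whose indices have harmonic sum at least $R$.

\begin{theorem}[explicit criterion in two variables]\label{th3}
Let $0<\gamma<1$, and let $\Lambda\subset\NN^2$ satisfy
\begin{equation}\label{gam}
k\leq n^\gamma\quad\text{for all }(n,k)\in\Lambda.
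\end{equation}
Then the following three statements are equivalent.
\begin{enumerate}
\item[{\bf m1.}] $\Lambda$ is complete in $C_0(I^2)$, and hence in every $L^p(I^2)$, $1\leq p<\infty$.
\item[{\bf m2.}] $\Lambda$ is complete in $L^1(I^2)$.
\item[{\bf m3.}] There is a sequence $1\leq R_1<R_2<\dots$ tending to infinity with
\[
\sum_{i=1}^\infty\mu(R_i,R_{i+1})=\infty.
\]
\end{enumerate}
\end{theorem}

No regularity of $\Lambda$ is assumed here. For regular sets, {\bf m3} becomes a single series. Let $\exp_q$ and $\ln_q$ denote the $q$-th iterates, and put $e_0:=1$, $e_{i+1}:=\exp e_i$.

\begin{corollary}[tower test]\label{cor}
Let $\Lambda_k\subset[k^{1/\gamma},\exp_qk]$ for all $k$, with fixed $\gamma\in(0,1)$ and $q\in\NN$. Suppose that $\hh(\Lambda_k)\asymp\psi(k)$ for large $k$, where $\psi$ is positive and nonincreasing on $[1,\infty)$. Then $\Lambda$ is complete, in any of the spaces of Theorem~\ref{th3}, if and only if
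\[
\psi(e)+\psi(e^e)+\psi\bigl(e^{e^e}\bigr)+\dots=\infty.
\]
\end{corollary}

\begin{example}
The system $\{x^ny^{[\ln n]}\}_{n\geq3}$ is complete, since here $\psi=1$. For each $q\geq2$ the system $\{x^ny^{[\ln n\cdot\ln_qn]}\}$, with $n$ large, is incomplete, since here $\psi(k)=1/\ln_{q-1}k$ for large $k$. If $\psi(k)=(i+1)^{-\alpha}$ for $e_i\leq k<e_{i+1}$, where $\alpha\geq0$, then completeness holds exactly when $\alpha\leq1$.
\end{example}

\begin{remark}
The proof shows that if {\bf m3} fails, then $a(\Lambda)\geq2$. By {\bf h3}, the Blaschke condition is preserved under finite unions. So Theorem \ref{th3} also covers every $\Lambda\subset\NN^2$ on which $\min\{n,k\}\leq\max\{n,k\}^\gamma$. Such a set is complete if and only if its part with $k\leq n$, or the transpose of its part with $k>n$, satisfies {\bf m3}.
\end{remark}

\begin{remark}
Two questions are not settled here. Theorem \ref{th2} says nothing about the single value $1/p=a(\Lambda)$. Also, for sets near the diagonal we have the criterion of Theorem \ref{th2} but no explicit form of it. Some restriction like \eqref{gam} is needed in Theorem \ref{th3}: by Example \ref{ex2} below, $a(\Lambda)$ takes every positive value on subsets of $\NN^2$.
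\end{remark}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

\subsection{Proof of the implications h1$\,\Rightarrow\,$h3$\,\Rightarrow\,$h2}

For the first implication take $u=\ln|f|$. For the second, choose $z_0$ with $u(z_0)>-\infty$. If $g$ is a polynomial disc with centre $z_0$, the Riesz measure of $u\circ g$ has an atom of mass at least $1$ at each point of $g^{-1}(Z)\cap\DD$. Jensen's formula gives \eqref{J} with $C=-u(z_0)$.

\subsection{Proof of the implication h2$\,\Rightarrow\,$h3}

For $M=0$ this is essentially the known formula for the envelope of the Lelong disc functional; see \cite{Po}, \cite{LS}, \cite{DF}. As in those papers, we reduce the matter to the Poisson functional. An \emph{analytic disc} in $D$ is a map $g$, holomorphic near $\overline\DD$, with $g(\overline\DD)\subset D$.

\begin{theoA}[Poletsky \cite{Po}; see also \cite{BS}]
Let $\varphi\colon D\to[-\infty,\infty)$ be upper semicontinuous on a domain $D\subset\CC^d$. Let $u(z)$ be the infimum of $\int_\TT\varphi\circ g\dd m$ over the analytic discs $g$ in $D$ with $g(0)=z$. Then $u\leq\varphi$, and $u$ is plurisubharmonic or identically $-\infty$.
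\end{theoA}

For each $\lambda\in Z$ choose $\varrho_\lambda>0$ such that the closed ball with centre $\lambda$ and radius $3\varrho_\lambda$ lies in $D$, and the oscillation of $M$ on it is at most $1$. The function
\[
\ell(z):=\sup_{\lambda\in Z}\ln^+\frac{\varrho_\lambda}{|z-\lambda|}
\]
is nonnegative and lower semicontinuous.

\begin{lemma}\label{l1}
Under {\bf h2}, every analytic disc $g$ in $D$ with $g(0)=z_0$ satisfies
\[
\int_\TT\ell\circ g\dd m\leq\int_\TT M\circ g\dd m+C+1.
\]
\end{lemma}

\begin{proof}
First note that \eqref{J} extends to analytic discs with centre $z_0$. Indeed, such a disc is a uniform limit of polynomial discs that agree with it at $0$ and on any given finite subset of $\DD$.

By lower semicontinuity and compactness, $\int\ell\circ g\dd m$ is the supremum of sums $\sum_{j=1}^qc_jm(J_j)$ of the following kind. The $J_j\subset\TT$ are disjoint closed arcs, $c_j>0$, and for some $\lambda_j\in Z$, with $\varrho_j:=\varrho_{\lambda_j}$,
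\begin{equation}\label{near}
|g-\lambda_j|<\varrho_je^{-c_j}\quad\text{on }J_j.
\end{equation}
Fix such a sum. Choose disjoint relatively open neighbourhoods $V_j$ of $J_j$ in $\overline\DD$ on which \eqref{near} still holds. For small $\eta>0$ there are polynomials $h_j$ with $h_j(0)=0$ and
\[
|h_j|\leq e^{c_j}\text{ on }\overline\DD,\qquad
|h_j|\geq e^{c_j-\eta}\text{ on }J_j,\qquad
|h_j|\leq\eta\text{ on }\overline\DD\setminus V_j.
\]
To get them, approximate a smooth outer function by a polynomial so that these inequalities hold strictly on $\TT$, and multiply by a high power of $\zeta$.

We modify $g_0:=g$ in $q$ steps, marking at each step finitely many points of $\DD$ that are mapped into $Z$. Let $b_{j-1}$ be the Blaschke product in $\DD$ whose zeros are the points marked before step $j$, with $b_0=1$. Put
\[
\phi_j:=1+\omega_jh_jb_{j-1},\qquad g_j:=\lambda_j+\phi_j\cdot(g_{j-1}-\lambda_j),
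\]
where $\omega_j\in\TT$ is chosen as follows. The mean of $\int\ln|\phi_j|\dd m$ over $\omega_j$ equals $\int\ln^+|h_j|\dd m$. The nonconstant rational function $h_jb_{j-1}$ has finitely many critical values. So we can choose $\omega_j$ such that the zeros of $\phi_j$ are simple and, by Jensen's formula,
\[
\sum_{\zeta\in\DD,\ \phi_j(\zeta)=0}\ln\frac1{|\zeta|}=\int_\TT\ln|\phi_j|\dd m\geq(c_j-\eta)m(J_j).
\]
Mark these zeros; $g_j$ maps them to $\lambda_j$. At $0$ and at the previously marked points we have $\phi_j=1$. Hence $g_j=g_{j-1}$ there, and the new marked points differ from the old ones.

The maps $g_j$ are bounded on $\overline\DD$ uniformly in $\eta$, and $g_j-g_{j-1}=O(\eta)$ outside $V_j$. Therefore $g_q=g+O(\eta)$ outside $\bigcup V_j$, while on $V_j$
\[
|g_q-\lambda_j|\leq(1+e^{c_j})\varrho_je^{-c_j}+O(\eta)<3\varrho_j
\]
for small $\eta$. Thus $g_q$ is an analytic disc in $D$ with centre $z_0$, and $M\circ g_q\leq M\circ g+1$. Now \eqref{J} for $g_q$ gives $\sum(c_j-\eta)m(J_j)\leq\int M\circ g\dd m+C+1$. Let $\eta\to0$.
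\end{proof}

Apply Theorem A to $\varphi=M-\ell$. By Lemma \ref{l1}, $u(z_0)\geq-C-1$. Since $u\leq M-\ell$, this proves {\bf h3}.

\subsection{Construction of the holomorphic function}

The passage from poles to zeros is Bombieri's argument \cite{Bo}. The pointwise estimate is obtained as in \cite{BK}.

\begin{theoB}[H\"ormander--Bombieri; see {\cite[\S\,4.4]{Ho}}]
If $D\subset\CC^d$ is a pseudoconvex domain and $v\in\psh_*(D)$, then there is $f\in\Hol_*(D)$ for which $|f|^2e^{-v}(1+|z|^2)^{-3d}$ is integrable over $D$.
\end{theoB}

Take $v=2d\,u$ with $u$ from {\bf h3}. Near $\lambda\in Z$ we have $e^{-v}\geq c|z-\lambda|^{-2d}$, which is not integrable. Hence $f(Z)=0$. Subharmonicity of $\ln|f|$ and concavity of the logarithm give
\[
2\ln|f(z)|\leq\bigl(\ln|f|^2\bigr)^{*r}(z)\leq\ln\frac{\rm const}{r^{2d}}+2d\,u^{*r}(z)+6d\ln(1+|z|).
\]
After multiplying $f$ by a small constant we obtain \eqref{up}.

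For sharpness, let $D=\CC^d$, $Z=\mathbb Z^d$ and $M=\frac\pi d\sum_j|\Im z_j|$. Then {\bf h3} holds with $u=\frac1d\sum_j\ln|\sin\pi z_j|$. If $\ln|f|\leq cM+O(\ln(2+|z|))$ with $c<d$, then $f$ has exponential type less than $\pi$ in each variable. If also $f(Z)=0$, Carlson's theorem, applied to one variable at a time, gives $f\equiv0$. Theorem \ref{th1} is proved.

\subsection{Proof of Theorem \ref{th2}}

Suppose that $\Lambda$ is incomplete in $L^p(I^d)$, and let $p'$ be the conjugate exponent. Then there is $\phi\in L^{p'}(I^d)$, $\phi\neq0$, such that $f(z)=\int_{I^d}x^z\phi(x)\dd x$ vanishes on $\Lambda$. By H\"older's inequality $f$ is holomorphic and bounded in $\Pi_a$ for every $a<1/p$, and $f\not\equiv0$ by Weierstrass's theorem. Theorem \ref{th1} gives $a(\Lambda)\geq1/p$.

Suppose now that $a(\Lambda)>1/p$, and choose $1/p<b<a<a(\Lambda)$. By Theorem \ref{th1} with $M=0$, there is $f\in\Hol_*(\Pi_a)$ with $f(\Lambda)=0$ and $|f|\leq C(1+|z|)^{3d}$ on the closure of $\Pi_b$. Put $F:=f\prod_j(z_j+a+1)^{-3d-2}$. On that closure $|F|\leq C\prod_j(1+|z_j|)^{-2}$. With $\mathbf1=(1,\dots,1)$, define
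\[
\phi(x):=\frac1{(2\pi)^d}\int_{\RR^d}F(c+iy)\,x^{-c-iy-\mathbf1}\dd y,\qquad x\in(0,\infty)^d.
\]
By Cauchy's theorem, $\phi$ does not depend on $c\in[-b,\infty)^d$, and $|\phi(x)|\leq Cx^{-c-\mathbf1}$ uniformly in $c$. Letting $c_j\to\infty$ shows that $\phi=0$ outside $I^d$. Taking $c=-b\mathbf1$ gives $|\phi|\leq C\prod_jx_j^{b-1}$, so $\phi\in L^{p'}(I^d)$. By Fourier inversion, $\int x^z\phi\dd x=F(z)$ on $\Pi_b$. Thus $\phi\neq0$, and $\phi$ annihilates every $x^\lambda$ with $\lambda\in\Lambda$. Theorem \ref{th2} is proved.

\begin{example}\label{ex2}
For $\alpha>0$ let $\Lambda=\{(4^jk+[4^j\alpha],k)\colon j,k\in\NN\}$. We show that $a(\Lambda)=\alpha$.

Let $0\leq b<\alpha$. On $\Pi_b$ put $\xi=z+b$ and $\xi_j=4^jw+[4^j\alpha]+b$. For $j\geq j_0$ both have positive real parts, and
\[
\prod_{j<j_0}\frac{\xi_j-\xi}{(z+b+1)(w+b+1)}\ \prod_{j\geq j_0}\frac{\sqrt{\xi_j}-\sqrt\xi}{\sqrt{\xi_j}+\sqrt\xi}
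\]
is a bounded function in $\Hol_*(\Pi_b)$ that vanishes on $\Lambda$.

Let $b>\alpha$, and suppose that the Blaschke condition holds in $\Pi_b$. The function $f$ of Theorem \ref{th1} has polynomial growth in $\Pi_0$. So it vanishes identically on each line $z=4^jw+[4^j\alpha]$. For fixed nonreal $z$, the zeros of $f(z,\cdot)$ then accumulate at $-\alpha$. Hence $f\equiv0$, a contradiction.
\end{example}

\section{Conversion with harmonic sums. Proof of Theorem \ref{th3}}

Here $d=2$, the variables are $(z,w)$, and \eqref{gam} is assumed. Only rows with $k\leq R'$ can have $m_k(R,R')>0$. Hence the supremum defining $\mu$ is attained, and
\begin{equation}\label{tow}
\mu(R,R')>0\quad\Longrightarrow\quad R\leq1+\ln R'.
\end{equation}
The implication {\bf m1}$\,\Rightarrow\,${\bf m2} is trivial.

\subsection{Proof of the implication m2$\,\Rightarrow\,$m3}

A row with harmonic sum $t$ lies in the zero set of a Blaschke product whose logarithm at a fixed point is of order $-t$. The next lemma shows that one plurisubharmonic function of the same size can serve very many such rows at once. Put
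\[
\delta:=\frac{1-\gamma}2,\qquad\beta:=\gamma+\delta<1,\qquad C_1:=\frac{360}{\cos(\pi\beta/2)}.
\]

\begin{lemma}\label{l2}
Let $E\subset\NN^2$, let $X=\{k\colon E_k\neq\varnothing\}$, and let $t>0$ and $L,S\geq1$. Suppose that $n\geq S$ and $k\leq3n^\gamma$ for all $(n,k)\in E$, that $\hh(E_k)\leq t$ for all $k$, and that
\begin{equation}\label{LS}
\hh(X)\leq L,\qquad tS^\delta\geq C_1L.
\end{equation}
Then there is $u\in\psh_*(\Pi_0)$ with poles on $E$ such that $u\leq0$ and $u(1,\frac12)\geq-13t$.
\end{lemma}

\begin{proof}
Let $k\in X$ and $n_k:=\min E_k$. For $z\in\CC_+$ with $|z|\leq n_k/2$,
\[
\ln|B_{E_k}(z)|=-\frac12\sum_{n\in E_k}\ln\Bigl(1+\frac{4n\Re z}{|n-z|^2}\Bigr)\geq-8t\Re z.
\]
Since $\Re z/|z|^2$ is harmonic, the function
\[
v_k(z):=\ln|B_{E_k}(z)|+12t\,\Bigl(1-\frac{n_k^2}{16|z|^2}\Bigr)\Re z
\]
is subharmonic in $\CC_+$. It is positive for $|z|=n_k/2$ and nonpositive for $|z|\leq n_k/4$. Put $q_k:=\max\{v_k,0\}$ for $|z|\leq n_k/2$, and $q_k:=v_k$ elsewhere. Then $q_k$ is subharmonic in $\CC_+$, has poles on $E_k$, vanishes for $|z|\leq n_k/4$, and satisfies $q_k\leq12t\Re z$.

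Let $P(z):=-12t\Re z-t\Re z^\beta$. Both $P$ and $P+q_k$ are at most $-t\cos(\pi\beta/2)|z|^\beta$. Since $n_k^\beta\geq kS^\delta/3$, condition \eqref{LS} gives
\begin{equation}\label{P}
\max\{P,P+q_k\}\leq-30Lk\quad\text{for }|z|\geq n_k/4.
\end{equation}

Next we show that
\begin{equation}\label{b}
\ln|B_X(w)|\geq-30Lk\quad\text{for }\tfrac14\leq|w-k|\leq\tfrac12.
\end{equation}
For $j\leq4k$ we have $|w+j|\leq6k$ and $|w-j|\geq(|j-k|+1)/4$. So these $j$ contribute to $-\ln|B_X(w)|$ at most
\[
2\sum_{l=1}^{4k}\ln\frac{24k}{l}\leq8k\ln(6e)\leq23k.
\]
Each $j>4k$ contributes at most $4|w|/j\leq6k/j$, so together they contribute at most $6Lk$. This proves \eqref{b}.

Define on $\Pi_0$
\[
u(z,w):=\begin{cases}
\max\{P(z)+q_k(z),\ \ln|B_X(w)|\}&\text{if }|w-k|<\frac12,\ k\in X,\\
\max\{P(z),\ \ln|B_X(w)|\}&\text{if }\dist(w,X)>\frac14.
\end{cases}
\]
The two formulas agree where both apply. Indeed, for $|z|\leq n_k/4$ we have $q_k=0$. For $|z|\geq n_k/4$ both formulas give $\ln|B_X(w)|$, by \eqref{P} and \eqref{b}. So $u$ is plurisubharmonic, and $u\leq0$. Near $(n,k)\in E$ it is at most $\max\{\ln|z-n|,\ln|w-k|\}+O(1)$. Finally, $u(1,\frac12)\geq P(1)=-13t$.
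\end{proof}

Assume that {\bf m3} fails. We split $\Lambda$ into a family of rows whose indices have finite harmonic sum, and countably many pieces to which Lemma \ref{l2} applies with summable values of $t$.

\smallskip
\emph{Step 1: the scales.} There is $T_0$ such that $\sum_i\mu(R_i,R_{i+1})\leq1$ for every finite increasing sequence with $R_1\geq T_0$. Otherwise we could join infinitely many finite sequences and obtain {\bf m3}. Put $T_{j+1}:=\exp(T_j^{\delta/2})$. Taking $T_0$ large, we have $T_{j+1}\geq T_j^{4/\delta}$ and, for all $j\geq0$,
\begin{equation}\label{T}
T_j\geq2^{j+1},\qquad 2^{-j}T_j^\delta\geq C_1(1+T_j^{\delta/2}),\qquad 2^{-j}T_{j+2}^\delta\geq C_1(j+4)T_{j+1}.
\end{equation}
Let $\tau_0:=0$ and, for $i\geq1$,
\[
\tau_i:=1-2^{-i}+\max\sum_{r=0}^{s-1}\mu(T_{j_r},T_{j_{r+1}}),
\]
where the maximum is over all chains $0=j_0<\dots<j_s=i$. Then $\tau_i\leq2$, and
\begin{equation}\label{tau}
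\tau_i-\tau_j\geq\mu(T_j,T_i)+2^{-j-1}\quad\text{for }i>j.
\end{equation}
The numbers $\Delta_j:=\tau_{j+1}-\tau_j$ satisfy $\Delta_j\geq2^{-j-1}\geq1/T_j$ and $\sum\Delta_j\leq2$.

\smallskip
\emph{Step 2: heavy rows.} Put
\[
H_j:=\{k\colon m_k(T_j,T_i)>2(\tau_i-\tau_j)\text{ for some }i>j\}.
\]
We claim that
\begin{equation}\label{H}
\hh(H_j)\leq(j+3)T_j.
\end{equation}
Sort the indices $i>j$ into $j+3$ classes according to the inequality $2^{-l-1}<\tau_i-\tau_j\leq2^{-l}$, where $l=-1,\dots,j+1$. For $i$ in class $l$, \eqref{tau} gives $2^{-l}>\mu(T_j,T_i)$. So the set $\{k\colon m_k(T_j,T_i)\geq2^{-l}\}$ has harmonic sum less than $T_j$. These sets increase with $i$, so their union over the class has harmonic sum at most $T_j$. The $j+3$ unions cover $H_j$, which proves \eqref{H}.

In particular, the set $X_0:=H_0\cup(\NN\cap[1,T_0])$ has finite harmonic sum.

\smallskip
\emph{Step 3: distribution of the points.} Fix $k\notin X_0$. By \eqref{gam}, all points of $\Lambda_k$ exceed $T_0$. We place them, in increasing order, into boxes numbered $0,1,2,\dots$. Box $j$ is \emph{full} once the harmonic sum of its contents is at least $2\Delta_j$. A point $n\in(T_i,T_{i+1}]$ goes into the box with the largest number $j\leq i$ that is not yet full. Thus box $j$ contains only points larger than $T_j$.

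Suppose that the boxes $l,l+1,\dots,i$ are all full when $n\in(T_i,T_{i+1}]$ is to be placed. Their contents lie in $(T_l,n)$, so
\[
m_k(T_l,T_{i+1})>2(\tau_{i+1}-\tau_l),
\]
that is, $k\in H_l$. Since $k\notin H_0$, every point finds a box. Moreover, if a point $n>T_{j+1}$ goes into box $j$, then $k\in H_{j+1}$. The final contents of box $j$ have harmonic sum at most $2\Delta_j+1/T_j\leq3\Delta_j$.

\smallskip
\emph{Step 4: the plurisubharmonic function.} Let $E^j$ be the set of $(n,k)\in\Lambda$, $k\notin X_0$, such that $n$ was placed in box $j$ of row $k$. Put $t_j:=3\Delta_j\geq2^{-j}$. Split $E^j$ into three parts, with parameters $S$ and $L$ as follows.
\begin{itemize}
\item For $i=j$ and for $i=j+1$, take the points with $T_i<n\leq T_{i+1}$. They have $k\leq T_{i+1}$. Put $S=T_i$ and $L=1+\ln T_{i+1}=1+T_i^{\delta/2}$.
\item Take the points with $n>T_{j+2}$. They have $k\in H_{j+1}$. Put $S=T_{j+2}$ and, in accordance with \eqref{H}, $L=(j+4)T_{j+1}$.
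\end{itemize}
By \eqref{T}, we have $t_jS^\delta\geq C_1L$ in all three cases. Translation by $(2,2)$ decreases harmonic sums, and $k+2\leq3(n+2)^\gamma$ on $\Lambda$. So Lemma \ref{l2}, with $t=t_j$, applies to the translates of the three parts by $(2,2)$. Let $u_j$ be the sum of the three resulting functions, and put
\[
u(z,w):=\ln|B_{X_0+2}(w)|+\sum_{j=0}^\infty u_j(z,w).
\]
All terms are nonpositive and plurisubharmonic in $\Pi_0$, and $u(1,\frac12)>-\infty$ because $\sum t_j\leq6$. Thus $u\in\psh_*(\Pi_0)$, and $u$ has poles on $\Lambda+(2,2)$.

By Theorem \ref{th1}, $\Lambda$ satisfies the Blaschke condition in $\Pi_2$. So $a(\Lambda)\geq2$, and by Theorem \ref{th2} the set $\Lambda$ is incomplete in $L^1(I^2)$.

\subsection{Proof of the implication m3$\,\Rightarrow\,$m1}

Let $F$ be holomorphic in $\CC_+$ with $|F|\leq1$. For $y>0$ define its \emph{rate of decay}
\[
s_F(y):=\frac1y\ln\frac1{|F(y)|}\in[0,\infty].
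\]
The next lemma is a finite version of the theorems of V.~Bernstein and Levinson on the determination of growth from a sequence of points; compare \cite{Le}.

\begin{lemma}\label{l3}
Let $y\geq1$ and $\sigma:=s_F(y)<\infty$. Let $X\subset\NN\cap[2y,\infty)$ be a finite set with $\hh(X)\geq\sigma/2+1$. Then $s_F(k)\leq\sigma+10$ for some $k\in X$.
\end{lemma}

\begin{proof}
Passing to a subset, we may assume that $h:=\hh(X)$ lies in $[\sigma/2+1,\sigma/2+2]$. Let $B=B_X$. For $k\in X$,
\[
\frac1{|B'(k)|}=2k\prod_{j\in X\setminus\{k\}}\frac{j+k}{|j-k|}.
\]
The factor $2k$ together with the factors with $j\leq2k$ gives at most
\[
\frac{(3k)!}{k!\,k!\,(k-1)!}\leq k\,27^k.
\]
For $j>2k$ we have $\ln\frac{j+k}{j-k}\leq\frac{2k}j+\frac{k^2}{j^2}$, and these terms sum to at most $2hk+k/2$. Hence $1/|B'(k)|\leq ke^{(2h+4)k}$.

Suppose that $s_F(k)>\sigma+10$ for all $k\in X$. Since $\sigma+10\geq2h+6$, the numbers $c_k:=F(k)/B'(k)$ satisfy
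\[
\varepsilon:=\sum_{k\in X}\frac{|c_k|}k\leq\sum_{k\geq1}e^{-2k}<\frac13.
\]
The function $F(z)/B(z)-\sum_kc_k/(z-k)$ is holomorphic and bounded in $\CC_+$. By the maximum principle its modulus is at most $1+\varepsilon$. Since $k-y\geq k/2$, we get $|F(y)|\leq(1+3\varepsilon)|B(y)|$, and so $|F(y)|\leq2e^{-2hy}$ by \eqref{Bx}. Thus $\sigma\geq2h-\ln2>\sigma$, a contradiction.
\end{proof}

Assume that $\Lambda$ is incomplete in $C_0(I^2)$. Then a nonzero measure $\nu$ on $(0,1]^2$ of total variation at most $1$ annihilates the monomials. The function $f(z,w)=\int x_1^zx_2^w\dd\nu(x)$ is holomorphic in $\Pi_0$, with $|f|\leq1$ and $f(\Lambda)=0$. By the Stone--Weierstrass theorem, $f\not\equiv0$. For real $x,y>0$ put
\[
s(x,y):=\frac1x\ln\frac1{|f(x,y)|}\geq0.
\]
We move along a broken line whose pieces lie alternately on rays from the origin and on rows. Along the rays $s$ hardly increases, and along the rows it drops.

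\begin{lemma}\label{l4}
There is $C_2=C_2(\gamma)$ with the following property. Let $x\geq y\geq1$, $Q:=x/y$ and $s:=s(x,y)<\infty$. Suppose that $R\geq C_2(1+s)x$ and $\mu:=\mu(R,R')>0$. Then there is a real point $(x',y')$ such that
\[
y'\geq1,\qquad x'/y'\geq R',\qquad x'\leq(R')^4,\qquad s(x',y')\leq s-2\mu+\frac{24}Q.
\]
\end{lemma}

\begin{proof}
Let $K:=2x^{1/(1-\gamma)}\geq2y$. Since $Q\leq x$, a large $C_2$ ensures that
\begin{equation}\label{R}
R\geq Qs/2+8+\ln K\quad\text{and}\quad R\geq Q.
\end{equation}

\emph{The ray.} The set $X:=\{k>K\colon m_k(R,R')\geq\mu\}$ is finite, and
\[
\hh(X)\geq R-1-\ln K\geq Qs/2+1.
\]
The function $F(w)=f(Qw,w)$ has $s_F(y)=Qs$. By Lemma \ref{l3} there is $k\in X$ with $s_F(k)\leq Qs+10$. Note that $k\leq R'$.

\emph{The row.} Let $A:=\Lambda_k\cap(R,R']$, so that $\hh(A)\geq\mu$. By \eqref{gam} and the choice of $K$, every $n\in A$ satisfies $n\geq k^{1/\gamma}>Qk$. The function
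\[
G(z):=\frac{f(Qz,k)}{B_A(Qz)}
\]
is holomorphic in $\CC_+$, and $|G|\leq1$. By \eqref{Bx},
\[
s_G(k)\leq s_F(k)-2Q\mu\leq Q(s-2\mu)+10.
\]
The set $X':=\NN\cap[(R')^2,(R')^3]$ lies in $[2k,\infty)$. By \eqref{tow} and \eqref{R},
\[
\hh(X')\geq\ln R'-1\geq R-2\geq s_G(k)/2+1.
\]
Lemma \ref{l3} gives $j\in X'$ with $s_G(j)\leq Q(s-2\mu)+20$.

Put $x':=Qj$ and $y':=k$. Then $x'/y'\geq R'$ and $(R')^2\leq x'\leq(R')^4$. Also
\[
\ln\frac1{|B_A(x')|}\leq\sum_{n\in A}\frac{4n}{x'}\leq4.
\]
Therefore $s(x',y')\leq s_G(j)/Q+4/x'\leq s-2\mu+24/Q$.
\end{proof}

Suppose now that {\bf m3} holds. Discard the intervals $(R_i,R_{i+1}]$ on which $\mu=0$. Of the remaining ones keep either those in even positions or those in odd positions, so that the series still diverges. By \eqref{tow} we obtain intervals, now denoted $(R_i,R_i']$, with
\[
\mu_i:=\mu(R_i,R_i')>0,\qquad\sum_i\mu_i=\infty,\qquad R_{i+1}\geq e^{R_i'-1}.
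\]
Since $f\not\equiv0$, there is a real point with $x_0\geq y_0\geq1$ and $s(x_0,y_0)<\infty$. Put $s^*:=s(x_0,y_0)+48$. After discarding finitely many intervals, we have
\[
\sum_i\frac1{R_i'}\leq1,\qquad R_1\geq C_2(1+s^*)x_0,\qquad R_{i+1}\geq C_2(1+s^*)(R_i')^4.
\]
Apply Lemma \ref{l4} successively to the point $(x_{i-1},y_{i-1})$ and the interval $(R_i,R_i']$, obtaining $(x_i,y_i)$. The errors $24/Q$ add up to at most $24+24\sum1/R_i'\leq48$. So $s$ stays at most $s^*$, the lemma remains applicable, and
\[
0\leq s(x_i,y_i)\leq s^*-2(\mu_1+\dots+\mu_i)\quad\text{for all }i.
\]
This contradicts $\sum\mu_i=\infty$. Theorem \ref{th3} is proved.

\subsection{Proof of Corollary \ref{cor}}

For large $i$, the indices $k\in(e_i,e_{i+2}]$ have harmonic sum at least $e_{i+1}-e_{i-1}-1\geq e_i$, and their rows lie in $(e_i,e_{i+q+2}]$. Hence $\mu(e_i,e_{i+q+2})\geq c\,\psi(e_{i+2})$ with $c>0$. If $\sum\psi(e_i)=\infty$, let $i$ run through the multiples of $q+2$. Since $\psi$ is monotone, this gives {\bf m3}.

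Conversely, for large $R$ a set with harmonic sum at least $R$ contains some $k>R$. So $\mu(R,R')\leq C\psi(R)$. By \eqref{tow}, for large $l$ the interval $[e_l,e_{l+1})$ contains at most two points $R_i$ with $\mu(R_i,R_{i+1})>0$. Thus $\sum\psi(e_l)<\infty$ excludes {\bf m3}. Corollary \ref{cor} is proved.

\end{document}
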